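# Tree-like properties of cycle factorizations in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goulden and Yong gave a bijection between factorizations of an $n$-cycle into $n-1$ transpositions and labelled trees, under which the differences of the factors become sizes of subtrees. We extend their theorem to factorizations into $n-1+2g$ transpositions, for all $n$ and $g$. A factorization together with $2g$ signs corresponds to a labelled tree, a set partition into odd blocks, and $2g$ vertices, all chosen freely. The factors whose chords cross no other chord correspond to the edges of the tree that the decoration leaves free, and their differences are again subtree sizes. The underlying construction is a direct, polynomial-time bijective proof of Jackson's formula.

## 1. Introduction

Permutations are composed from right to left. Fix $n\ge1$ and $g\ge0$, and put
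$$r=n-1+2g,\qquad c=(1\,2\,\cdots\,n).$$
Let $\mathcal F_{n,g}$ be the set of sequences $F=(\tau_1,\dots,\tau_r)$ of transpositions of $[n]$ with $\tau_1\cdots\tau_r=c$. These are the factorizations of *genus* $g$. Every factorization of $c$ into transpositions has some genus. We write $\tau_i=(s_i\ t_i)$ with $s_i<t_i$. Let $\mathcal T_n$ be the set of trees on $[n]$.

### 1.1 Known results

Dénes [D] proved that $|\mathcal F_{n,0}|=|\mathcal T_n|$, and bijections were found in [M] and [GP]. Goulden and Yong proved a structural refinement. The *difference index* of $\tau_i$ is $\min(t_i-s_i,\,n-t_i+s_i)$. The *edge-deletion index* of an edge of a tree is the number of vertices in the smaller component left by deleting it. Let $\delta(F)$ and $\varepsilon(T)$ be the vectors that count factors and edges by index.

**Theorem (Goulden–Yong [GY]).** *There is a bijection $\mathcal F_{n,0}\to\mathcal T_n$, $F\mapsto T$, with $\delta(F)=\varepsilon(T)$.*

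In arbitrary genus, Jackson [J] used characters to prove (see also [SSV])
$$\sum_{g\ge0}|\mathcal F_{n,g}|\,\frac{x^{n-1+2g}}{(n-1+2g)!}=\frac{\big(2\sinh(nx/2)\big)^{n-1}}{n!}.\tag{1}$$
The closest combinatorial results are the following.

- Apostolakis [A], partly with Ojakian, extended the duality behind the Goulden–Yong bijection to all factorizations. In positive genus it produces another factorization, not a tree.
- Duchi, Poulalhon and Schaeffer [DPS] proved Hurwitz's genus $0$ formula bijectively for every cycle type. In positive genus their mobiles are subject to a coherence condition, which makes them hard to count.
- Bernardi and Morales [BM1, BM2] gave a combinatorial proof of Jackson's general formula for coloured factorizations. Its last step evaluates a determinant by sign-reversing involutions, and (1) follows only after a further inclusion–exclusion.
- Féray, Louf and Thévenin [FLT] constructed an asymptotic bijection, for fixed $g$ and $n\to\infty$. They point out that in higher genus "there is no known combinatorial way to enumerate" $\mathcal F_{n,g}$, and they raise the problem of efficient uniform sampling.

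### 1.2 New results

**Chords.** Associate with $\tau_i$ the real interval
$$J_i=\Big[s_i+\tfrac{i}{r+1},\ t_i+\tfrac{i}{r+1}\Big].$$
This is the chord of $\tau_i$ in the diagram of [GY], with shared endpoints separated according to the order of the factors. Two factors *cross* if their intervals meet and neither contains the other. A factor is *uncrossed* if it crosses no other factor. It is *planar* if it is uncrossed and every factor whose interval it contains is also uncrossed.

**Decorated trees.** Let $\mathcal O_{r,m}$ be the set of partitions of $[r]$ into $m$ blocks of odd size, and let $O(r,m)=|\mathcal O_{r,m}|$. A *decorated tree* is any element of
$$\mathcal D_{n,g}=\mathcal T_n\times\mathcal O_{r,n-1}\times[n]^{2g}.$$
We draw $(T,P,h)\in\mathcal D_{n,g}$ as a digraph with arcs labelled $1,\dots,r$.

1. Root $T$ at $1$. Name the blocks of $P$ as $P_2,\dots,P_n$ in increasing order of their minima.
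2. Direct the edge from $v$ to its parent, and label it $\min P_v$.
3. If $i$ is the $k$th smallest of the $2g$ remaining labels and $i\in P_v$, add an *extra arc* $v\to h_k$ labelled $i$. Loops are allowed.

Let $T_v$ consist of $v$ and its descendants. The edge from $v$ to its parent has *size* $|T_v|$. It is *free* if $|P_v|=1$ and no extra arc has exactly one end in $T_v$. It is *pendant* if no extra arc has any end in $T_v$.

**Theorem 1.** *For all $n\ge1$ and $g\ge0$ there is a bijection*
$$\Phi:\ \mathcal F_{n,g}\times\{+,-\}^{2g}\longrightarrow\mathcal T_n\times\mathcal O_{r,n-1}\times[n]^{2g},$$
*computable in both directions in $O(nr)$ operations, with the following property. The factor $\tau_i$ is planar if and only if $i$ labels a pendant edge, and that edge then has size $t_i-s_i$.*

**Theorem 2.** *For all $n\ge1$ and $g\ge0$ there is a bijection $\widehat\Phi$ between the same two sets with the following property. The factor $\tau_i$ is uncrossed if and only if $i$ labels a free edge, and that edge then has size $t_i-s_i$. In particular, the difference distribution of the uncrossed factors equals the edge-deletion distribution of the free edges.*

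For $g=0$ there are no signs and no decoration, and every edge is pendant and free. Both maps are then the Goulden–Yong bijection. For $g>0$ the signs cannot be omitted: for example, $|\mathcal F_{2,g}|=1$ and $|\mathcal D_{2,g}|=4^g$.

To my knowledge, Theorem 1 is the first direct bijective proof of (1). Its construction involves no cancellation. The map $\widehat\Phi$ is obtained from $\Phi$ by an explicit cancellation procedure, and I claim no bound on its running time.

Section 7 gives four consequences: an exact sampler, an all-genus version of the Goulden–Yong count by consecutive pairs, an estimate for the full difference distribution (crossed factors included), and a combinatorial proof of the Goulden–Jackson–Vakil formula.

**Ideas used from elsewhere.** The duality in Section 2 is that of [GY] and [A]. In genus $0$, the process in Section 3 is Pitman's proof of Cayley's formula by merging rooted trees [P]. The cancellation in Section 6 is the standard one of [GM] and [G]. Odd blocks and signs also occur in the tree model for unicellular maps of [CFF]. The main new ingredient is Lemma 5.

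## 2. The dual graph

We regard a sequence of transpositions of a set $V$ as a multigraph on $V$, the $i$th transposition being the edge labelled $i$. The graph is *unicellular* if the product is a single cycle on $V$. It is then connected.

In a rooted connected multigraph, the *far side* of a bridge is the component not containing the root that remains when the bridge is deleted. An edge is *pendant* if it is a bridge whose far side is a tree. For the digraph of a decorated tree this agrees with the definition above.

For any sequence $F$ of transpositions, put $\pi_i=\tau_1\cdots\tau_i$ and define its *dual* $F^*$ by
$$\tau_i^*=\pi_{i-1}\tau_i\pi_{i-1}^{-1}.$$
By induction, $\tau_1^*\cdots\tau_i^*=\pi_i^{-1}$. Hence $F^{**}=F$, and so $F$ and $F^*$ generate the same group.

For $F\in\mathcal F_{n,g}$, let $G(F)$ be the graph of $F^*$, rooted at $1$. Its product is $c^{-1}$. The vertices of a rooted unicellular graph can be renamed in exactly one way so that the root is $1$ and the product is $c^{-1}$. Thus $F\mapsto G(F)$ identifies $\mathcal F_{n,g}$ with the rooted unicellular graphs having $n$ vertices and $r$ edges, up to renaming of vertices.

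**Lemma 3.** *The factor $\tau_i$ is uncrossed if and only if edge $i$ is a bridge of $G(F)$. Its far side then has $t_i-s_i$ vertices. The factor $\tau_i$ is planar if and only if edge $i$ is pendant.*

*Proof.* Put $\gamma_j=\tau_j$ for $j<i$ and $\gamma_j=\tau_i\tau_j\tau_i$ for $j>i$. In the sequence $(\gamma_j)_{j\ne i}$, the product of the terms before $\gamma_j$ is $\pi_{j-1}$ if $j<i$, and $\pi_{j-1}\tau_i$ if $j>i$. So the dual of this sequence is $(\tau_j^*)_{j\ne i}$. The orbits of $H=\langle\gamma_j:j\ne i\rangle$ are therefore the components of $G(F)$ with edge $i$ deleted.

The product of the $\gamma_j$ is $c\tau_i$. It has two cycles, on $I=\{s_i+1,\dots,t_i\}$ and on the complement, which contains $1$. Hence edge $i$ is a bridge if and only if every $\gamma_j$ preserves $I$. In that case $I$ is the vertex set of its far side.

For $x\in[n]$, the point $x+j/(r+1)$ lies in $J_i$ exactly when $x\in I$ (if $j<i$), or when $\tau_i(x)\in I$ (if $j>i$). So the number of endpoints of $J_j$ in $J_i$ equals the number of points of $I$ moved by $\gamma_j$. In particular, $\tau_j$ crosses $\tau_i$ if and only if $\gamma_j$ does not preserve $I$. This proves the first two assertions.

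Now suppose that $i$ is a bridge. Then $J_j\subset J_i$ if and only if $\gamma_j$ is supported in $I$. This holds if and only if $\tau_j^*$ is supported in $I$, since the two are conjugate in $H$. So $\tau_i$ is planar exactly when every edge of the far side is a bridge, that is, when the far side is a tree. ∎

## 3. Marked permutations

Let $V$ be an $n$-set. A *state* is a pair $(\sigma,S)$, where $\sigma$ is a permutation of $V$ and $S\subseteq V$ meets every cycle of $\sigma$ in an **odd** number of points. The elements of $S$ are called *marks*.

A *step* from $(\sigma,S)$ is an ordered pair $(a,b)$ of distinct points such that
$$\big(\sigma\cdot(a\ b),\ S\,\triangle\,\{b\}\big)$$
is again a state. There are two kinds.

- **Joins.** If $a$ and $b$ lie on different cycles, these cycles merge. Both $(a,b)$ and $(b,a)$ are steps.
- **Cuts.** If $a$ and $b$ lie on the same cycle, it splits into $(a,b]=\{\sigma a,\sigma^2a,\dots,b\}$ and $(b,a]$. The pair $(a,b)$ is a step if and only if $(a,b]$ contains an even number of marks. So exactly one of $(a,b)$ and $(b,a)$ is a step.

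A *move* is a join, or a cut together with a sign $\pm$. A *run* is a sequence of moves starting from the state $(\mathrm{id},V)$. It is *complete* if its last state has only one mark. The last permutation is then a single cycle, so the transpositions of the run form a unicellular graph. We root this graph at the last mark.

**Lemma 4.** *There is a bijection between $\mathcal F_{n,g}\times\{+,-\}^{2g}$ and the complete runs of length $r$, up to renaming of $V$, under which the run of $(F,\eta)$ has rooted graph $G(F)$.*

*Proof.* Fix $F$ and put $\sigma_k=\tau_1^*\cdots\tau_k^*$. Joins outnumber cuts by $n-1$, so exactly $g$ of the $r$ multiplications are cuts. We construct all runs with rooted graph $G(F)$ backwards, starting from $(\sigma_r,\{1\})$.

An ordering $(a,b)$ of the two points of $\tau_k^*$ leads from some state to $(\sigma_k,S_k)$ if and only if it is itself a step from $(\sigma_k,S_k)$. The earlier state is then $(\sigma_{k-1},S_k\triangle\{b\})$.

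If the $k$th multiplication is a join, its two points lie on one cycle of $\sigma_k$, so the ordering is forced. If it is a cut, they lie on different cycles of $\sigma_k$, so both orderings are possible, and a sign must also be chosen. At the $j$th cut, let $\eta_{2j-1}$ record whether $a<b$, and let $\eta_{2j}$ be the sign. ∎

For $z\in V$, let $\nu(z)$ be the first mark in the sequence $z,\sigma^{-1}z,\sigma^{-2}z,\dots$.

**Lemma 5.** *For every state there is a bijection*
$$\kappa:\ \{\text{moves from }(\sigma,S)\}\longrightarrow\{(y,z)\in V^2:\ y\ne\nu(z)\}$$
*with the following properties. If a move with step $(a,b)$ is sent to $(y,z)$, then $y$ is marked if and only if $b$ is marked. The points $y$ and $z$ are chosen among $a$, $b$ and the marks on their cycles, by a rule that ignores all other points.*

*Proof.* Send a join $(a,b)$ to $(b,a)$. This gives every pair of points on different cycles exactly once.

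It remains to treat the cuts of one cycle. Suppose that the cycle has $2p+1$ marks.

If $a$ and $b$ are both marked or both unmarked, put
$$(a,b)^+\mapsto(b,a),\qquad (a,b)^-\mapsto(a,b).$$
Each unordered pair supports exactly one step. So we obtain, exactly once, every ordered pair of distinct marks and every ordered pair of distinct unmarked points. These pairs satisfy $y\ne\nu(z)$. The pairs $(z,z)$ with $z$ marked are excluded from the target, because $\nu(z)=z$.

Next let $u$ be unmarked. List the marks as $m_1,\dots,m_{2p+1}$ in their order after $u$ on the cycle, and put $m_0=u$. Then $\nu(u)=m_{2p+1}$, and $(u,m_j]$ contains $j$ marks. For $1\le j\le 2p+1$, define $\kappa$ on the two moves supported on $\{u,m_j\}$ as follows.

| | step $(a,b)$ | image for sign $+$ | image for sign $-$ |
|---|---|---|---|
| $j$ even | $(u,m_j)$ | $(m_j,u)$ | $(m_{j-1},u)$ |
| $j$ odd | $(m_j,u)$ | $(u,m_j)$ | $(u,m_{j-1})$ |

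The first row gives each of $(m_1,u),\dots,(m_{2p},u)$ once. The second gives each of $(u,u),(u,m_1),\dots,(u,m_{2p+1})$ once. As $u$ varies, these are exactly the remaining pairs with $y\ne\nu(z)$. The two stated properties are visible in every case. ∎

In particular, from any state with $s$ marks,
$$n(s-1)\text{ moves remove a mark, and }n(n-s)\text{ moves add one.}\tag{2}$$
These numbers do not depend on the cycle type of $\sigma$.

## 4. The bijection $\Phi$

Let $D$ be a sequence of arcs on $V$, with loops and repetitions allowed. The *first arc* of a vertex is the earliest arc leaving it, if there is one. Call $D$ *admissible* if the first arcs contain no directed cycle, where a loop counts as a cycle. Call a vertex *even* if its out-degree is even.

If $D$ is admissible, following first arcs from $z$ leads to a vertex $\mu(z)$ of out-degree $0$. This vertex is even. Moreover,
$$\text{appending }y\to z\text{ keeps }D\text{ admissible}\iff y\ne\mu(z).\tag{3}$$
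Indeed, if $y$ already has a first arc, both sides of (3) hold. Otherwise the new arc is a first arc, and it closes a cycle exactly when $\mu(z)=y$.

Suppose that an admissible $D$ has $r$ arcs and exactly one even vertex. That vertex has out-degree $0$, and the first arcs form a spanning tree directed towards it. The labels of the arcs leaving the other vertices partition $[r]$ into $n-1$ odd blocks. Name the even vertex $1$, and name the others $2,\dots,n$ in the order of their first arcs. This identifies such sequences, up to renaming of $V$, with $\mathcal D_{n,g}$.

We now translate a run $R$ into an admissible sequence $\Psi(R)$, one move at a time. Along with the current state $(\sigma,S)$ and the current output $D$, we maintain a permutation $\lambda$ of $V$ such that
$$\lambda(S)\text{ is the set of even vertices of }D.\tag{4}$$
Initially $D$ is empty and $\lambda=\mathrm{id}$. A move with step $(a,b)$ is processed as follows.

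1. Let $(y,z)$ be its image under $\kappa$.
2. If $\lambda(y)=\mu(\lambda z)$, replace $y$ by $\nu(z)$.
3. Append the arc $\lambda(y)\to\lambda(z)$ to $D$.
4. Exchange the values of $\lambda$ at $y$ and $b$, and perform the move on $(\sigma,S)$.

**Proposition 6.** *The map $\Psi$ is a bijection from runs of length $r$ to admissible sequences of $r$ arcs. It commutes with renaming of $V$. A run is complete if and only if its image has exactly one even vertex.*

*Proof.* Assume that (4) holds before a move. Fix $z$ and put $w=\lambda^{-1}\mu(\lambda z)$. Both $w$ and $\nu(z)$ are marks. Instruction 2 is therefore a bijection from $V\setminus\{\nu(z)\}$ to $V\setminus\{w\}$ that sends marks to marks and fixes unmarked points. By Lemma 5 and (3), instructions 1–3 give a bijection from the available moves to the arcs that may be appended.

After instruction 2, the points $y$ and $b$ are both marked or both unmarked. The new permutation $\lambda'$ thus satisfies $\lambda'(S)=\lambda(S)$ and $\lambda'(b)=\lambda(y)$. Hence
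$$\lambda'(S\triangle\{b\})=\lambda(S)\triangle\{\lambda(y)\},$$
which is the new set of even vertices. So (4) is maintained.

Bijectivity follows by induction on the length, and the last assertion follows from (4). No instruction refers to the names of the points. ∎

Define $\Phi$ as the composition of Lemma 4, the map $\Psi$, and the identification with $\mathcal D_{n,g}$. It is a bijection. To invert $\Psi$, read the arcs in order, recover each move by undoing instructions 3, 2 and 1, and then carry out instruction 4. Every stage takes $O(n)$ operations per factor, in either direction.

**Example.** Take $n=4$, $g=1$, $\eta=(-,-)$ and
$$F=\big((2\,4),(1\,2),(1\,2),(2\,3),(1\,4)\big),\qquad F^*=\big((2\,4),(1\,4),(1\,4),(3\,4),(1\,2)\big).$$
With $\eta_1=-$ meaning $a>b$, the run is $(2,4),(4,1),(4,1)^-,(4,3),(1,2)$. Its image is
$$4\to2,\quad 1\to4,\quad 4\to1,\quad 3\to1,\quad 4\to4.$$
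Instruction 2 acts only at the last move. After renaming, $T$ is the path $1-2-3-4$, the partition is $135|2|4$, and $h=(3,2)$. The only pendant edge has label $4$ and size $1$. It matches the only planar factor, $\tau_4=(2\,3)$.

## 5. Proof of Theorem 1

We first show that $\Psi$ commutes with the removal of a leaf.

**Lemma 7.** *Let $R$ be a sequence of ordered pairs of distinct points, some of them signed. Suppose that $v$ occurs only in the $i$th pair, which is $(u,v)$ and is unsigned. Let $R'$ be $R$ with this pair deleted. Then $R$ is a complete run on $V$ if and only if $R'$ is a complete run on $V\setminus\{v\}$. In that case:*

- *at corresponding times, the permutation $\lambda$ for $R$ is the one for $R'$, extended by $\lambda(v)=v$;*
- *$\Psi(R)$ is obtained from $\Psi(R')$ by inserting $v\to\lambda(u)$ as the $i$th arc, with $\lambda$ taken after $i-1$ moves.*

*Proof.* Before time $i$, the point $v$ is a marked fixed point. The $i$th pair is then a join, which unmarks $v$ and inserts it just after $u$ in the cycle of $u$. From then on $v$ stays unmarked and $\sigma(v)\ne v$ does not change.

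Erasing $v$ from the cycle notation commutes with right multiplication by a transposition that fixes $v$. So at every time, erasing $v$ from the pair $(\sigma,S)$ for $R$ gives the pair for $R'$. One of these pairs is a state if and only if the other is. Joins and cuts correspond, and the final sets of marks are equal. This proves the first assertion.

For the rest we use induction on time, including the statement that no arc enters $v$. At a move other than the $i$th, $v$ is neither $a$, nor $b$, nor a mark on their cycles. So $\kappa$ and $\nu(z)$ take the same values for both runs, and these values avoid $v$. Since no arc enters $v$, the two functions $\mu$ agree on $V\setminus\{v\}$. The four instructions therefore have the same effect in both runs.

At the $i$th move, $(y,z)=(v,u)$. The vertex $v=\lambda(v)$ is still isolated in $D$, so instruction 2 does nothing. The arc $v\to\lambda(u)$ is appended, and $\lambda$ is unchanged because $y=b$. ∎

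**Proposition 8.** *Let $R$ be a complete run with rooted graph $G$, and root $D=\Psi(R)$ at its even vertex. Edge $i$ is pendant in $G$ if and only if arc $i$ is pendant in $D$. The two far sides then have the same vertex set, and $\lambda$ fixes this set pointwise at all times.*

*Proof.* We use induction on $n$. The far side of a pendant edge contains a vertex of degree one. So if neither $G$ nor $D$ has a non-root leaf, there is nothing to prove. Otherwise we claim that $R$ has the form in Lemma 7.

If $v$ is a non-root leaf of $G$, it starts marked and ends unmarked. Its only move is therefore a join $(u,v)$, as claimed.

If $v$ is a non-root leaf of $D$, its only arc leaves it, since its out-degree is odd. Say this is the $i$th arc, $v\to u'$. By Proposition 6, deleting $v$ leaves $\Psi(R')$ for some complete run $R'$ on $V\setminus\{v\}$. Insert $(\lambda^{-1}u',v)$ as the $i$th move of $R'$, with $\lambda$ taken after $i-1$ moves. By Lemma 7 the resulting run has image $D$, so it equals $R$. This proves the claim.

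Thus $G$ and $D$ arise from the graphs $G'$ and $D'$ of $R'$ by attaching a leaf $v$, with the same label, to $u$ and to $\lambda(u)$ respectively. The new edge is pendant in both, with far side $\{v\}$. Any other edge is pendant after the attachment if and only if it was pendant before.

Let $B$ be the common far side of a pendant edge of $G'$ and $D'$. By induction $\lambda$ fixes $B$ pointwise, so $u\in B$ if and only if $\lambda(u)\in B$. Hence $B$ gains $v$ in both graphs or in neither. Finally, $\lambda$ always fixes $v$. ∎

Lemma 3 and Proposition 8 give the structural property of $\Phi$. This completes the proof of Theorem 1. ∎

For $g=0$, Proposition 8 shows that $\Phi(F)$ is the rooted tree $G(F)$, with the vertex below edge $i$ named $i+1$. The edges of $G(F)$ at $j$ correspond to the factors that move $j-1$ on its way to $j$. In the chord diagram of [GY], these factors bound the region containing the arc $(j-1,j)$. So $G(F)$ is their planar dual, and $\Phi$ is their bijection.

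## 6. Proof of Theorem 2

Put $\mathcal A_{n,g}=\mathcal F_{n,g}\times\{+,-\}^{2g}$, and identify $F$ with $G(F)$. Call an element of $\mathcal A_{n,g}$ *prime* if its graph has no bridge. Call an element of $\mathcal D_{n,g}$ *prime* if it has no free edge. Write $\mathcal A^\circ_{n,g}$ and $\mathcal D^\circ_{n,g}$ for the sets of primes. We show that both families are built from their primes in the same way.

**Splitting a graph.** Let a bridge separate vertex sets $A$ and $B$, and let $\alpha$ and $\beta$ be the products of the edges within them. Moving the bridge to the end of the product by conjugation shows that the total product is $\alpha\beta\cdot(a\ b)$, for some $a\in A$ and $b\in B$. This is a single cycle if and only if $\alpha$ and $\beta$ are single cycles on $A$ and $B$. So
$$\text{a graph with a bridge is unicellular}\iff\text{both sides are unicellular.}\tag{5}$$
We root the far side at its endpoint of the bridge. Any other edge is a bridge of its side if and only if it is a bridge of the whole graph.

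**Splitting a decorated tree.** A free edge is the same thing as a bridge of the digraph that is the only arc leaving its tail. Deleting it leaves two decorated trees, up to renaming and order-preserving relabelling, the far one being rooted at the tail. Conversely, an arc from the root of one decorated tree to any vertex of another gives a decorated tree in which that arc is free, however the labels are interleaved. This operation does not change whether another arc is a bridge, nor the out-degree of its tail. So it does not change whether another arc is free.

**Skeletons.** A *skeleton* of type $(n,g)$ is a rooted tree $K$, up to isomorphism, with the following data.

- Each node $x$ carries integers $n_x\ge1$ and $g_x\ge0$, and a set $L_x$ of $n_x-1+2g_x$ labels.
- Each edge carries one label, and an element of $[n_x]$, where $x$ is its parent node.
- We have $\sum n_x=n$, and every label in $[r]$ is used exactly once. Consequently $\sum g_x=g$.

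Order the nodes with the root first and the others by the labels of their parent edges.

Given a prime of type $(n_x,g_x)$ at each node $x$, glue the primes as follows. Relabel the edges of the prime at $x$ increasingly by $L_x$. For each edge of $K$, join the root of the child prime to the specified vertex of the parent prime, using the specified label. In the case of $\mathcal A$, also concatenate the sign words in the order of the nodes. By the two splitting statements, gluing gives bijections
$$\mathcal A_{n,g}\cong\bigsqcup_K\ \prod_{x\in K}\mathcal A^\circ_{n_x,g_x},\qquad
\mathcal D_{n,g}\cong\bigsqcup_K\ \prod_{x\in K}\mathcal D^\circ_{n_x,g_x}.\tag{6}$$
The edges of $K$ become exactly the bridges, respectively the free edges. The skeleton determines their labels and the sizes of their far sides. By Lemma 3, it therefore suffices to construct a bijection that preserves skeletons.

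**Construction of $\widehat\Phi$.** We use induction on $n$, for all $g$ at once. A non-prime element has a skeleton with at least two nodes, so every $n_x<n$. Applying the bijections already constructed to the prime pieces in (6) gives a skeleton-preserving bijection $\theta$ between the non-prime elements of $\mathcal A_{n,g}$ and those of $\mathcal D_{n,g}$. On these elements put $\widehat\Phi=\theta$.

For a prime $X\in\mathcal A_{n,g}$, start with $Y=\Phi(X)$. While $Y$ is not prime, replace it by $\Phi(\theta^{-1}Y)$. Let $\widehat\Phi(X)$ be the final value.

To justify this, regard $\Phi$ and $\theta$ as matchings between the finite sets $\mathcal A_{n,g}$ and $\mathcal D_{n,g}$. In their union, primes have degree one and all other elements have degree two. So every prime is an end of an alternating path whose first and last edges belong to $\Phi$. Such a path has odd length, so it joins a prime of $\mathcal A_{n,g}$ to a prime of $\mathcal D_{n,g}$. The procedure follows this path. It therefore terminates and matches the primes bijectively. All primes of type $(n,g)$ have the same one-node skeleton, so $\widehat\Phi$ preserves skeletons. ∎

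For $g=0$ the only prime is a single vertex, and $\widehat\Phi=\Phi$.

## 7. Consequences

**Corollary 9.** *We have $|\mathcal F_{n,g}|=4^{-g}\,n^{r-1}\,O(r,n-1)$. An exactly uniform element of $\mathcal F_{n,g}$ can be generated in expected time polynomial in $n$ and $g$.*

*Proof.* The count follows from Theorem 1 and Cayley's formula. To sample, choose $T$, $P$ and $h$ uniformly and independently, apply $\Phi^{-1}$, and discard the signs. The tree is sampled by its Prüfer code. The partition is sampled block by block, using
$$O(r,m)=\sum_{j\text{ odd}}\binom{r-1}{j-1}O(r-j,m-1).\qquad∎$$

Since $\sum_r O(r,m)x^r/r!=(\sinh x)^m/m!$, this count is Jackson's formula (1).

A *consecutive pair* is a factor of difference index $1$. For $g=0$, the next result is the enumeration by consecutive pairs in [GY].

**Corollary 10.** *For $n\ge3$, the number of $F\in\mathcal F_{n,g}$ with exactly $k$ uncrossed consecutive pairs is*
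$$\frac n{4^g}\sum_{j=k}^{n-1}(-1)^{j-k}\binom jk\binom rj\,(n-j)^{r-2}\,O(r-j,\,n-1-j).$$

*Proof.* By Lemma 3, these factors correspond to the leaves of $G(F)$. No two leaves are adjacent, since $n\ge3$. By (5), the number of unicellular graphs on $[n]$ with $r$ edges and a distinguished set of $j$ leaves is
$$\binom nj\,\frac{r!}{(r-j)!}\,(n-j)^j\,(n-j-1)!\,|\mathcal F_{n-j,g}|.$$
Here we choose the leaves, their edge labels, their neighbours, and the remaining graph. Divide by $(n-1)!$ to fix the product, substitute Corollary 9, and apply inclusion–exclusion. ∎

The next result concerns the full difference distribution $\delta(F)$, including the crossed factors. It is uniform in the genus.

**Corollary 11.** *There is an absolute constant $C$ such that, for all $n$ and $g$ with $n\ge2$, a uniform $F\in\mathcal F_{n,g}$ and a uniform $T\in\mathcal T_n$ can be coupled so that*
$$\mathbb E\,\|\delta(F)-\varepsilon(T)\|_1\le C\sqrt{gn}+2g.$$
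*In particular, if $d$ is fixed, $n\to\infty$ and $g=o(n)$, the expected number of factors of difference index $d$ is $(1+o(1))\,n\,e^{-d}d^{d-1}/d!$.*

*Proof.* Take $\eta$ uniform and independent of $F$, and let $(T,P,h)=\widehat\Phi(F,\eta)$. The three coordinates are independent and uniform. If $X$ edges of $T$ are not free, then $X+2g$ factors are crossed. Theorem 2 gives $\|\delta(F)-\varepsilon(T)\|_1\le2X+2g$. We may assume $g\ge1$.

Rename the non-root vertices by an independent uniform permutation. Given the renamed tree, each extra arc has a uniform non-root tail and an independent uniform head. It prevents a given edge of size $q$ from being free with probability
$$\frac{n+(q-1)(n-q)+(n-1-q)q}{n(n-1)}=\frac{2q(n-q)}{n(n-1)}\le\frac{2\min(q,n-q)}n.$$
An edge of index $d$ therefore fails to be free with probability at most $\min(1,4gd/n)$.

By Cayley's formula, the expected number of edges of index $d\le n/2$ is at most
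$$\binom nd\frac{d^{d-1}(n-d)^{n-d-1}}{n^{n-2}},\tag{7}$$
with equality for $d<n/2$. By Stirling's formula, (7) is $O(nd^{-3/2})$ uniformly. Splitting the sum at $d=n/g$ gives
$$\mathbb E X=O\Big(g\sum_{d\le n/g}d^{-1/2}+n\sum_{d>n/g}d^{-3/2}\Big)=O(\sqrt{gn}).$$
For fixed $d$, (7) is asymptotic to $n\,e^{-d}d^{d-1}/d!$, which gives the last assertion. ∎

Finally, the marking process may start from any permutation. This gives an elementary proof of the formula for one-part double Hurwitz numbers, which Goulden, Jackson and Vakil [GJV] obtained using characters.

**Corollary 12.** *Let $\pi\in S_n$ have cycle lengths $\beta_1,\dots,\beta_m$, and put $\ell=m-1+2g$. The number $N$ of sequences of $\ell$ transpositions for which $\pi\tau_1\cdots\tau_\ell$ is an $n$-cycle is*
$$N=\frac{n^{\ell-1}\,\ell!}{4^g}\,[x^\ell]\,\frac{\sinh(\beta_1x)\cdots\sinh(\beta_mx)}{\sinh x}.$$

*Proof.* Each such sequence has $g$ cuts. By the backward construction in Lemma 4, $n4^gN$ counts the sequences of $\ell$ moves that start at some state $(\pi,S)$ and end with one mark.

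Fix $S$ and put $s=|S|$. By (2), the number of these sequences is $n^\ell$ times the number of $\ell$-step walks on the cube $\{0,1\}^{n-1}$ from a given vertex of weight $s-1$ to the origin. Such a walk flips $s-1$ specified coordinates an odd number of times, and the other $n-s$ coordinates an even number of times. The number of walks is thus $\ell!\,[x^\ell]\sinh^{s-1}x\,\cosh^{n-s}x$. Now sum over $S$, one cycle of $\pi$ at a time, using
$$\sum_{j\text{ odd}}\binom\beta j\sinh^jx\,\cosh^{\beta-j}x=\sinh(\beta x).\qquad∎$$
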